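\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kalg}{K^{\mathrm{alg}}}
\newcommand{\ktop}{K^{\mathrm{top}}}
\newcommand{\oikalg}{K^{\mathrm{alg},+}_{\mathrm{ideal}}}
\newcommand{\oiktop}{K^{\mathrm{top},+}_{\mathrm{ideal}}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal-related $K$-theory by elimination]{Ideal-related $K$-theory of graph algebras by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruiz and Tomforde proved that, for graphs satisfying Condition~(K), the ideal-related algebraic $K$-theory of the complex Leavitt path algebra determines the ideal-related topological $K$-theory of the graph $C^*$-algebra. We give an elementary proof of this theorem and of its unital version. No computation of the algebraic $K$-theory of Leavitt path algebras is quoted. The facts that we need about $K_0$ and $K_1$ come from row and column operations on matrices over the path algebra, and the order on $K_0$ is identified by a short argument with vertices.
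\end{abstract}

\maketitle

\section{Introduction}

In \cite[\S9]{AT} Abrams and Tomforde conjectured that Morita equivalence of the Leavitt path algebras $L_\C(E)$ and $L_\C(F)$ forces strong Morita equivalence of $C^*(E)$ and $C^*(F)$, and likewise for isomorphism. Ruiz and Tomforde \cite{RT} verified these conjectures for many classes of graphs. Their main result \cite[Theorems~4.9 and~5.11]{RT} says that, under Condition~(K), an isomorphism between the ideal-related algebraic $K$-theories of two Leavitt path algebras yields one between the ideal-related topological $K$-theories of the graph $C^*$-algebras, and that the class of the unit can be carried along. Eilers, Restorff, Ruiz, and S{\o}rensen \cite{ERRS} adapted the argument to the graded ideals of arbitrary graphs. Ara, Hazrat, and Li \cite{AHL} showed that a certain quotient of the algebraic invariant suffices.

The proof in \cite{RT} shows that, on each subquotient, the map from algebraic to topological $K$-theory is an order isomorphism in degree $0$ and a surjection with divisible kernel in degree $1$. Two substantial theorems are behind this. In degree $0$ it is the theorem of Ara, Moreno, and Pardo \cite{AMP} that $L_\C(E)$ and $C^*(E)$ have the same monoid of projective modules, which rests on Bergman's work on coproducts of rings. In degree $1$ it is the description by Ara, Brustenga, and Corti\~nas \cite{ABC} of the algebraic and topological $K$-theory spectra as homotopy cofibers. The passage to subquotients then uses exchange rings and a realization of ideals as graph algebras, and the unital version is a further argument.

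Our aim is to prove the theorem without these tools. We keep the idea of Ruiz and Tomforde that a divisible kernel is respected by every isomorphism, and we replace the rest by an elimination procedure for matrices. A single proposition (Proposition~\ref{p:elim}) shows both that vertices generate $\kalg_0$ and that every invertible matrix is a product of scalar matrices, elementary matrices, and the matrices that express the Cuntz--Krieger relation. Whitehead's lemma turns such a product into one of the standard unitaries that represent $\ktop_1(C^*(E))$. We quote only standard material: the groups $\ktop_*(C^*(E))$, the basic structure theory of graph algebras, and Morita invariance. The same proof covers infinite emitters and the unital case.

The ingredients have precedents. Our column reduction is the leading-term form of Cohn's weak algorithm. Ara and Brustenga \cite{AB} developed that algorithm for path algebras, and they proved the flatness that underlies our way of clearing denominators; see also \cite{AS}. For finite graphs, Preusser \cite{P} recently obtained generators for the groupoid of invertible matrices by means of Bergman's theorems. Proposition~\ref{p:elim}(2) is a statement of that kind, and what we add is a direct proof. The standard unitaries come from R{\o}rdam \cite{R} and Carlsen, Eilers, and Tomforde \cite{CET}, and they were used for Leavitt path algebras by Corti\~nas and Montero \cite{CM}. The conclusions of Proposition~\ref{p:elim}(1) and Section~\ref{s:comp} are known from \cite{AMP} and \cite{ABC}.

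The sections are arranged as follows. Section~\ref{s:prelim} fixes notation and lists the background that we use. Section~\ref{s:matrices} contains the elimination procedure. In Section~\ref{s:comp} we compare the two $K$-theories of a row-finite graph. In Section~\ref{s:main} we pass to subquotients, prove the theorem of Ruiz and Tomforde (Theorem~\ref{t:main}), and recover its consequences for the two conjectures.

\section{Notation and Preliminaries}\label{s:prelim}

Graphs $E=(E^0,E^1,r,s)$ are countable. A path $e_1\cdots e_n$ satisfies $r(e_i)=s(e_{i+1})$, and vertices are paths of length zero. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and $E^0_\reg$ is the set of regular vertices. \emph{Condition~(K)} means that no vertex is the base of exactly one simple cycle. A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. It is \emph{saturated} if it contains each regular $v$ with $r(s^{-1}(v))\subseteq H$.

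We regard $L(E):=L_\C(E)$ as a dense $*$-subalgebra of $C^*(E)$ \cite[Theorem~7.3]{T}, and we write $v$ and $e$ for the generators of both. Thus $e^*f=\delta_{e,f}r(e)$, and $v=\sum_{s(e)=v}ee^*$ for regular $v$. The elements $\mu\nu^*$, with $\mu,\nu$ paths, span $L(E)$. The paths are linearly independent: use the grading to reduce to paths of one length, and multiply by $\mu^*$. For $Y\subseteq E^0$ put $L(E)_Y:=\sum_{v,w\in Y}vL(E)w$.

\begin{defin}
A ring $R$ has \emph{local units} if each finite subset lies in $fRf$ for some idempotent $f\in R$. In that case $\kalg_n(R)=\varinjlim \kalg_n(fRf)$. The positive cone of $\kalg_0(R)$ consists of the classes of idempotent matrices $p$. The group $\kalg_1(R)$ consists of the classes $[u]:=[u+1-p]$, where $u$ is invertible in $p\mathsf{M}_k(R)p$. A homomorphism from $R$ to a $C^*$-algebra $\mathfrak A$ gives \emph{comparison maps}
\[
\gamma_n:\kalg_n(R)\to\ktop_n(\mathfrak A),\qquad n=0,1,
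\]
which send the class of a matrix to the class of its image.
\end{defin}

These are the comparison maps of \cite{RT}. They are natural. They also commute with the index maps $\partial:K_1\to K_0$ of extensions, because both theories define $\partial$ by the same formula \cite[Theorem~2.4.1]{C}, \cite[8.3.1]{B}.

\begin{defin}
A subring $S\subseteq R$ is a \emph{full corner} if $S$ and $R$ have local units, $SRS=S$, and $RSR=R$.
\end{defin}

We record Morita invariance in the form that we need.

\begin{lemma}\label{l:morita}
Let $S$ be a full corner of $R$.
\begin{itemize}
\item[(1)] The inclusion induces an order isomorphism on $K_0$ and an isomorphism on $K_1$.
\item[(2)] The map $J\mapsto J\cap S=SJS$ is an isomorphism of ideal lattices. If $I\subseteq J$ are ideals and both $J$ and $J\cap S$ have local units, then $(J\cap S)/(I\cap S)$ is a full corner of $J/I$.
\end{itemize}
The corresponding statements hold for full hereditary subalgebras of separable $C^*$-algebras, with closed ideals and topological $K$-theory.
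\end{lemma}

\begin{proof}
The idempotent matrices over $S$ form a full subcategory of those over $R$. An idempotent matrix $p$ over $R$ can be written as $xfy$ with $f$ an idempotent matrix over $S$, and then $p$ is equivalent to the idempotent $fypxf$ over $S$. The two categories are therefore equivalent, which gives (1).

For (2), we have $J=R(SJS)R$ for ideals $J$ of $R$, and $J'=S(RJ'R)S$ for ideals $J'$ of $S$. If $J'=J\cap S$ has local units, then $J'JJ'=J'$ and $J=(RJ')J'(J'R)=JJ'J$, and these identities pass to quotients. The $C^*$-algebraic statements are standard; see \cite{Br}.
\end{proof}

\begin{theor}\label{t:structure}
Let $E$ be a graph.
\begin{itemize}
\item[(1)] \textup{(\cite[Theorems~4.1 and~4.4]{BPRS}, \cite[Theorems~5.7 and~6.16]{T})} Suppose $E$ is row-finite. For saturated hereditary $H$, let
\[
I_H:=\operatorname{span}\{\mu\nu^*: r(\mu)=r(\nu)\in H\},
\]
and let $E\setminus H$ be the subgraph on $E^0\setminus H$. Canonically, $L(E)/I_H=L(E\setminus H)$ and $C^*(E)/\overline{I_H}=C^*(E\setminus H)$. If $G$ is the subgraph on a hereditary set $Y$, then $L(G)=L(E)_Y$ and $C^*(G)=\overline{L(E)_Y}$. Under Condition~\textup{(K)}, the maps $H\mapsto I_H$ and $H\mapsto\overline{I_H}$ are lattice isomorphisms onto the ideals of $L(E)$ and the closed ideals of $C^*(E)$.
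\item[(2)] \textup{(Desingularization; \cite[Lemma~2.7 and Theorem~2.11]{DT}, \cite[Theorem~5.2]{AA})} There are a row-finite graph $F$ with $E^0\subseteq F^0$ and an embedding $C^*(E)\subseteq C^*(F)$ under which $L(E)=L(F)_{E^0}$. This is a full corner of $L(F)$. If $E$ satisfies Condition~\textup{(K)}, so does $F$.
\item[(3)] \textup{(See \cite[Theorem~2.5]{PSS}.)} If $E$ is finite and no cycle has an exit, then $C^*(E)$ is a finite direct sum of matrix algebras over $\C$ and over $C(\T)$. Each summand contains a vertex as a projection of rank one.
\end{itemize}
\end{theor}

\section{Matrices over Leavitt path algebras}\label{s:matrices}

In this section we carry out the elimination. Throughout, $E$ is row-finite, $L:=L(E)$, and $P\subseteq L$ is the span of the paths.

For a finitely supported function $m:E^0\to\{0,1,2,\dots\}$, consider the right modules
\[
L^m:=\bigoplus_v (vL)^{m(v)},\qquad P^m:=\bigoplus_v (vP)^{m(v)}.
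\]
A homomorphism $\bigoplus_j w_jL\to\bigoplus_i v_iL$ is a matrix with $(i,j)$ entry in $v_iLw_j$. We identify $L^m\oplus L^{m'}$ with $L^{m+m'}$; the identification is unique up to a permutation of equal summands. Since finite sums of vertices are local units, every idempotent matrix over $L$ is an endomorphism of some $L^m$, and every element of $\kalg_1(L)$ is the class of an automorphism of some $L^m$.

\begin{defin}
An automorphism of $L^m$ is \emph{scalar} if it lies in $\prod_v \mathrm{GL}_{m(v)}(\C)$. It is \emph{elementary} if it differs from the identity in one off-diagonal entry. For regular $v$, the row $(e)_{s(e)=v}$ is an isomorphism
\[
\sigma_v:\bigoplus_{s(e)=v}r(e)L\to vL,
\]
whose inverse is the column $(e^*)_{s(e)=v}$. An isomorphism of the form $\sigma_v\oplus 1$ is called an \emph{expansion}.
\end{defin}

\begin{lemma}\label{l:clear}
For each $a\in L$ there is a $k$ such that $a\alpha\in P$ whenever the path $\alpha$ has length at least $k$ or ends at a sink. Consequently, for each $X:L^{m'}\to L^m$ there is a product $W$ of expansions such that $XW$ has entries in $P$.
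\end{lemma}

\begin{proof}
Write $a$ as a combination of terms $\mu\nu^*$, and let $k$ bound the lengths of the $\nu$. For $\alpha$ as in the statement, $\nu^*\alpha$ is a path or zero. Now take one $k$ for all entries of $X$. Expand every summand of $L^{m'}$ that belongs to a regular vertex, and repeat this $k$ times in all. The nonzero entries of the resulting $W$ are paths that have length $k$ or end at a sink.
\end{proof}

A \emph{monomial} of $P^m$ is a vector with a path in one coordinate and zeros elsewhere. The monomials form a basis of $P^m$. Order them by length, then by coordinate, and then lexicographically with respect to a total order on $E^1$. There are finitely many of each length, so this is a well-order. Let $\ell(x)$ be the largest monomial occurring in $x\neq0$. If $x\in P^mw$ and $\alpha$ is a path starting at $w$, then $\ell(x\alpha)=\ell(x)\alpha$.

\begin{defin}
Let $X:L^{m'}\to L^m$ have entries in $P$ and columns $x_j\in P^mw_j$. We call $X$ \emph{reduced} if the monomials $\ell(x_j)\alpha$ are distinct, where $(j,\alpha)$ ranges over the pairs with $x_j\neq0$ and $s(\alpha)=w_j$.
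\end{defin}

If $X$ is reduced, the corresponding vectors $x_j\alpha$ form a basis of $XP^{m'}$, and each nonzero $y\in XP^{m'}$ has $\ell(y)=\ell(x_j)\alpha$ for some such pair.

\begin{lemma}\label{l:reduce}
If $X$ has entries in $P$, there is a product $V$ of elementary automorphisms with entries in $P$ such that $XV$ is reduced.
\end{lemma}

\begin{proof}
If $X$ is not reduced, then $\ell(x_i)=\ell(x_j)\alpha$ for some $i\neq j$ and some path $\alpha$ from $w_j$ to $w_i$. Subtracting a suitable multiple of $x_j\alpha$ from $x_i$ either lowers $\ell(x_i)$ or makes $x_i$ zero. This can happen only finitely often.
\end{proof}

\begin{propo}\label{p:elim}
Let $X:L^{m'}\to L^m$ be a homomorphism.
\begin{itemize}
\item[(1)] The image of $X$ is isomorphic to some $L^{m''}$. In particular, the class of any idempotent matrix in $\kalg_0(L)$ is a sum of classes of vertices.
\item[(2)] If $X$ is an isomorphism, then it is a product of scalar automorphisms, elementary automorphisms, expansions, and inverses of expansions.
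\end{itemize}
\end{propo}

\begin{proof}
By Lemma~\ref{l:clear}, we may assume in both parts that $X$ has entries in $P$.

(1) Reduce $X$ and delete its zero columns. This does not change the image, and $X$ is now injective on $P^{m'}$. Suppose that $XY=0$ for some $Y:vL\to L^{m'}$. Lemma~\ref{l:clear} gives an isomorphism $W$ such that $YW$ has entries in $P$. Then $YW=0$, and so $Y=0$. Thus $X$ is injective on $L^{m'}$.

(2) Let $M:=XP^{m'}\subseteq P^m$. The first statement of Lemma~\ref{l:clear}, applied to the entries of $X^{-1}$, shows that $M$ contains all sufficiently long monomials. Hence $d:=\dim_\C P^m/M$ is finite. We use induction on $d$.

Suppose $d=0$. By Lemma~\ref{l:reduce} we may assume that $X$ is reduced, and it has no zero column. Each monomial of length zero belongs to $M$, so it is $\ell(x_j)$ for some $j$. Every monomial extends one of length zero, so a reduced matrix can have no further columns. Therefore $m'=m$ and $X$ is scalar.

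Suppose $d>0$, and let $Q\subseteq P^m$ be spanned by the monomials of positive length. Then $M+Q\neq P^m$. Otherwise, since $M$ is a right $P$-module, every monomial would be congruent modulo $M$ to a combination of longer ones, and iterating would give $M=P^m$. It follows that for some vertex $v$ the $m(v)\times m'(v)$ complex matrix of constant terms of $X$ is not surjective. After multiplying $X$ on the left by a scalar automorphism, we may assume that a row belonging to $v$ involves only paths of positive length. This row is nonzero, so $v$ is regular. Let $\sigma_v\oplus1$ be the expansion at this row. Then
\[
X':=(\sigma_v\oplus1)^{-1}X
\]
has entries in $P$. The expansion maps monomials bijectively onto all the monomials of $P^m$ but one, namely $v$ in the chosen row. So $X'$ has codimension $d-1$, and the induction hypothesis applies to it.
\end{proof}

\begin{defin}
Define $\Delta:\Z^{(E^0_\reg)}\to\Z^{(E^0)}$ on the standard bases by
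\[
\Delta\delta_v=\delta_v-\sum_{s(e)=v}\delta_{r(e)}.
\]
For $\xi\in\Z^{(E^0_\reg)}$, let $\sigma^\xi$ be the direct sum of $\xi(v)$ copies of $\sigma_v$ for each $v$ with $\xi(v)>0$, and $-\xi(v)$ copies of $\sigma_v^{-1}$ for each $v$ with $\xi(v)<0$. Let $D\subseteq\kalg_1(L)$ be the subgroup generated by the classes of scalar automorphisms.
\end{defin}

Observe that $\sigma^\xi$ maps $L^{m'}$ onto $L^m$ with $m-m'=\Delta\xi$. So it is an automorphism when $\xi\in\ker\Delta$, and its class is well defined modulo $D$. By taking determinants we see that $D$ is a quotient of $\bigoplus_v\C^\times$. Hence $D$ is divisible.

\begin{corol}\label{c:K1}
Every element of $\kalg_1(L)$ lies in $[\sigma^\xi]+D$ for some $\xi\in\ker\Delta$.
\end{corol}

\begin{proof}
For isomorphisms $X$ and $Y$, write $X\sim Y$ if $X\oplus1=U(Y\oplus1)V$, where the identity summands are arbitrary and $U,V$ are products of scalar and elementary automorphisms. This is an equivalence relation that respects $\oplus$, and $X\oplus Y\sim Y\oplus X$. When $XY$ is defined, the block operations of Whitehead's lemma,
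\[
\begin{pmatrix}XY&0\\0&1\end{pmatrix}\to
\begin{pmatrix}XY&X\\0&1\end{pmatrix}\to
\begin{pmatrix}0&X\\-Y&1\end{pmatrix}\to
\begin{pmatrix}0&X\\-Y&0\end{pmatrix},
\]
show that $XY\sim X\oplus Y$. In particular $\sigma_v\oplus\sigma_v^{-1}\sim1$.

By Proposition~\ref{p:elim}(2), any automorphism $u$ therefore satisfies $u\sim\sigma^\xi$ for some $\xi$; say $u\oplus1=U(\sigma^\xi\oplus1)V$. Comparing sources and targets gives $\Delta\xi=0$. Elementary automorphisms have trivial class, so $[u]-[\sigma^\xi]=[U]+[V]\in D$.
\end{proof}

\section{The comparison maps}\label{s:comp}

In this section we compare the $K$-groups of $L(E)$ and $C^*(E)$ for a row-finite graph $E$. Condition~(K) is not needed here. We begin with the usual description of the topological $K$-groups.

\begin{theor}[{\cite[Proposition~3.8]{CET}}]\label{t:top}
The map $\delta_v\mapsto[v]$ induces a group isomorphism $\operatorname{coker}\Delta\to\ktop_0(C^*(E))$, and $\xi\mapsto[\sigma^\xi]$ is a group isomorphism $\ker\Delta\to\ktop_1(C^*(E))$.
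\end{theor}

This is the six-term sequence of the Toeplitz extension: $\sigma^\xi$ lifts to a partial isometry whose index is $\xi$, up to sign. In \cite{CET} the matrix $\sigma^\xi$ is called $\mathsf V_\xi$. We do not use the description of the positive cone given there, since it depends on \cite{AMP}. We prove it directly.

\begin{lemma}\label{l:cone}
The positive cone of $\ktop_0(C^*(E))$ is the monoid $N$ generated by the classes of the vertices.
\end{lemma}

\begin{proof}
If no cycle of $E$ has an exit, this follows from Theorem~\ref{t:structure}(3) and continuity of $K_0$. Indeed, by its universal property, $C^*(E)$ is the inductive limit of the $C^*$-algebras of the finite subgraphs in which each vertex keeps all or none of the edges that it emits.

In general, put $H:=\{v\in E^0: -[v]\in N\}$. The relation $[v]=\sum_{s(e)=v}[r(e)]$ shows that $H$ is hereditary and saturated. Suppose $e$ is an exit from a cycle, and let $v=s(e)$. Applying the relation once around the cycle gives $[v]=[v]+[r(e)]+n$ with $n\in N$, so $r(e)\in H$. Thus no cycle of $E\setminus H$ has an exit.

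Let $x\in\ktop_0(C^*(E))$ be positive. By the first paragraph, there is an $n\in N$ such that $x-n$ maps to zero in $\ktop_0(C^*(E\setminus H))$. By the presentation in Theorem~\ref{t:top}, this group is the quotient of $\ktop_0(C^*(E))$ by the subgroup generated by $\{[v]:v\in H\}$. That subgroup lies in $N$, by the definition of $H$. Hence $x\in N$.
\end{proof}

\begin{theor}\label{t:comp}
For a row-finite graph $E$, the inclusion $L(E)\subseteq C^*(E)$ has the following property:
\begin{equation}\label{e:star}\tag{$*$}
\parbox{0.82\textwidth}{$\gamma_0$ is an order isomorphism, and $\gamma_1$ is a surjection onto a free abelian group with divisible kernel.}
\end{equation}
\end{theor}

\begin{proof}
The isomorphisms $\sigma_v$ show that $\delta_v\mapsto[v]$ defines a homomorphism $\operatorname{coker}\Delta\to\kalg_0(L(E))$. It is surjective by Proposition~\ref{p:elim}(1), and its composite with $\gamma_0$ is bijective by Theorem~\ref{t:top}. So $\gamma_0$ is bijective. Both positive cones are generated by the vertices, by Proposition~\ref{p:elim}(1) and Lemma~\ref{l:cone}.

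By Theorem~\ref{t:top}, $\gamma_1$ is surjective and its target is isomorphic to the free abelian group $\ker\Delta$. Since $\mathrm{GL}_k(\C)$ is connected, $\gamma_1(D)=0$. Conversely, suppose $\gamma_1(x)=0$, and use Corollary~\ref{c:K1} to write $x\in[\sigma^\xi]+D$. Then $\xi=0$ by Theorem~\ref{t:top}, so $x\in D$. Hence $\ker\gamma_1=D$, which is divisible.
\end{proof}

\section{The Morita Equivalence and Isomorphism Conjectures}\label{s:main}

In this section we prove the main theorem and derive its consequences for the conjectures of \cite{AT}. We first recall the invariants of \cite[\S3]{RT}.

\begin{defin}
The invariant $\oiktop(\mathfrak A)$ consists of the lattice of closed ideals of $\mathfrak A$, the groups $\ktop_0(J/I)$ (with their order) and $\ktop_1(J/I)$ for ideals $I\subseteq J$, and the maps $\iota_*,\pi_*,\partial$ in the six-term sequences of the extensions
\[
0\to J/I\to J'/I\to J'/J\to0,\qquad I\subseteq J\subseteq J'.
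\]
For a ring $R$ whose subquotients satisfy excision, $\oikalg(R)$ is formed in the same way from all ideals, the groups $\kalg_n(J/I)$ for $n\in\Z$, and the long exact sequences. An \emph{isomorphism} of either invariant is a lattice isomorphism $\beta$ together with isomorphisms $K_n(J/I)\to K_n(\beta(J)/\beta(I))$ that commute with these maps and are order isomorphisms for $n=0$.
\end{defin}

We shall use only the part of $\oikalg$ \emph{in degrees $0$ and $1$}. By this we mean the lattice, the groups $\kalg_0$ and $\kalg_1$, the order, and the maps among these groups.

\begin{lemma}\label{l:sub}
Let $E$ satisfy Condition~\textup{(K)}. Every ideal of $L(E)$ has local units, and $I\mapsto\overline I$ is a lattice isomorphism onto the closed ideals of $C^*(E)$. For ideals $I\subseteq J\subseteq J'$,
\begin{itemize}
\item[(1)] the map $J/I\to\overline J/\overline I$ has property \eqref{e:star}, and
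\item[(2)] $\pi_*:\kalg_0(J'/I)\to\kalg_0(J'/J)$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $E$ is row-finite. Theorem~\ref{t:structure}(1) gives the lattice isomorphism. The idempotents $\mu\mu^*$ commute, and finite joins of those with $r(\mu)\in H$ are local units for $I_H$. Let $I=I_H$ and $J=I_{H'}$. Then $J/I$ is the ideal of $L(E\setminus H)$ generated by the hereditary set $H'\setminus H$. If $G$ is the subgraph on that set, then $L(G)$ is a full corner of $J/I$, and its closure $C^*(G)$ is a full hereditary subalgebra of $\overline J/\overline I$. So (1) follows from Theorem~\ref{t:comp} for $G$, Lemma~\ref{l:morita}, and naturality of the comparison maps. This also shows that $\kalg_0$ of each subquotient is generated by classes of vertices. Vertices lift, so (2) holds.

For general $E$, take $F$ as in Theorem~\ref{t:structure}(2). By Lemma~\ref{l:morita}, the ideals of $L(E)$ are the $I_H\cap L(E)$, where $H\subseteq F^0$ is saturated and hereditary. Their closures are the $\overline{I_H}\cap C^*(E)$, which are exactly the closed ideals of $C^*(E)$. Finite joins of the $\mu\mu^*$ with $s(\mu)\in E^0$ and $r(\mu)\in H$ are local units for $I_H\cap L(E)$. So each subquotient of $L(E)$ is a full corner of the corresponding subquotient of $L(F)$, and the same holds for the $C^*$-algebras. These inclusions commute with the comparison maps and the quotient maps. By Lemma~\ref{l:morita}, (1) and (2) pass from $F$ to $E$.
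\end{proof}

\begin{theor}[Ruiz--Tomforde]\label{t:main}
Let $E_1$ and $E_2$ be graphs satisfying Condition~\textup{(K)}. Let $(\beta,\lambda)$ be an isomorphism $\oikalg(L(E_1))\to\oikalg(L(E_2))$, or merely an isomorphism of the parts in degrees $0$ and $1$. Then there is an isomorphism
\[
(\overline\beta,\alpha):\oiktop(C^*(E_1))\to\oiktop(C^*(E_2))
\]
such that $\overline\beta(\overline I)=\overline{\beta(I)}$ and, on every subquotient,
\begin{equation}\label{e:square}
\alpha_n\circ\gamma_n=\gamma_n\circ\lambda_n\qquad\text{for } n=0,1.
\end{equation}
If the graphs have finitely many vertices and $\lambda_0[1]=[1]$, then $\alpha_0[1]=[1]$.
\end{theor}

\begin{proof}
By Lemma~\ref{l:sub}, the formula for $\overline\beta$ defines a lattice isomorphism, and \eqref{e:star} holds for every subquotient. Fix $I\subseteq J$. Put $\alpha_0:=\gamma_0\lambda_0\gamma_0^{-1}$, which is an order isomorphism. A free abelian group has no nonzero divisible subgroup, so $\ker\gamma_1$ is the largest divisible subgroup of $\kalg_1(J/I)$. The same is true for $\beta(J)/\beta(I)$. Thus $\lambda_1$ maps the one kernel onto the other, and it induces an isomorphism $\alpha_1$ satisfying \eqref{e:square}.

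Let $\theta$ be $\iota_*$, $\pi_*$, or an index map $\partial:K_1\to K_0$. Since $\theta$ commutes with $\gamma$ and with $\lambda$, we have
\[
\theta\alpha\gamma=\theta\gamma\lambda=\gamma\lambda\theta=\alpha\gamma\theta=\alpha\theta\gamma .
\]
As $\gamma$ is surjective, $\theta\alpha=\alpha\theta$. The remaining maps are the exponential maps $\ktop_0\to\ktop_1$. These vanish for both graphs, because $\pi_*$ is surjective on $\ktop_0$ by Lemma~\ref{l:sub}. Finally, $\gamma_0[1]=[1]$, so the last assertion follows from \eqref{e:square}.
\end{proof}

\begin{corol}\label{c:conj}
Let $E_1$ and $E_2$ be graphs satisfying Condition~\textup{(K)}.
\begin{itemize}
\item[(1)] If $L(E_1)$ and $L(E_2)$ are Morita equivalent, then $\oiktop(C^*(E_1))\cong\oiktop(C^*(E_2))$.
\item[(2)] If the graphs have finitely many vertices and $L(E_1)\cong L(E_2)$ as rings, then the isomorphism can be chosen to send $[1]$ to $[1]$.
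\end{itemize}
\end{corol}

\begin{proof}
In (1), we have $\mathsf M_\infty(L(E_1))\cong\mathsf M_\infty(L(E_2))$ as rings \cite[Proposition~9.10]{AT}. The upper left corner $L(E_i)\subseteq\mathsf M_\infty(L(E_i))$ is full. By Lemma~\ref{l:morita} and naturality, it induces an isomorphism of the algebraic invariants in degrees $0$ and $1$. Now apply Theorem~\ref{t:main}. In (2), the ring isomorphism preserves the unit, and Theorem~\ref{t:main} applies directly.
\end{proof}

\begin{remar}
Theorem~\ref{t:main} contains Theorems~4.9 and~5.11 of \cite{RT}. Corollary~\ref{c:conj} gives their Theorems~4.11 and~5.12. Namely, the Morita equivalence conjecture holds on any class of graphs with Condition~(K) whose $C^*$-algebras are classified up to strong Morita equivalence by $\oiktop$. The isomorphism conjecture holds on any such class of graphs with finitely many vertices whose $C^*$-algebras are classified up to isomorphism by $\oiktop$ and the class of the unit.
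\end{remar}

\end{document}
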